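\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mr}[1]{\mathring{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
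\newtheorem{rem}[thm]{Remark}

\title{A sharp threshold for irreducibility of free product subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\varphi)=(M_1,\varphi_1)*(M_2,\varphi_2)$ and let $N$ be generated by arbitrary non-trivial von Neumann subalgebras $N_i\leq M_i$, with no conditional expectations assumed. We attach to each $N_i$ an effective dimension $d_i\in(1,\infty]$ and prove that the diffuse summand of $N$ is irreducible in the corresponding corner of $M$, or of $M^\omega$, if and only if $1/d_1+1/d_2<1$. Otherwise $N\leq M$ is quasi-split, even at the critical value, with the sole exception of two free projections in the centralizer. We prove a corresponding criterion for centralizers. As an application, every free product of two or more non-trivial Borchers triples has trivial double cone algebras, which settles a problem left open by Longo, Tanimoto, and Ueda.
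\end{abstract}

\maketitle

\section*{Introduction}

Let
\[
(M,\vphi):=(M_1,\vphi_1)*(M_2,\vphi_2)
\]
be a free product with respect to faithful normal states, and let $N_i\leq M_i$ be non-trivial von Neumann subalgebras. The algebra $N:=N_1\vee N_2$ is itself a free product, so its structure is described by the work of Dykema and Ueda \cite{Dyk93,Ued11a}. How it sits inside $M$ is a separate question. Write $z$ for the central support of the diffuse summand of $N$. Garcia Guinto, Giritlioglu, Kumar~R., Lee, and Nelson recently proved that, if each $N_i$ is the range of a $\vphi_i$-preserving conditional expectation, then $(Nz)'\cap(zMz)^\omega=\C z$ exactly when $\dim(N_1)+\dim(N_2)\geq5$ (see \cite[Theorem A]{GGKLN26}).

Without expectations, the known results point in both directions. Longo, Tanimoto, and Ueda \cite{LTU19} showed that the free product of \emph{infinitely many copies} of one inclusion is irreducible. Following \cite{DLR01}, they also used trace norm estimates to produce finite free products of inclusions with large relative commutant. Related sufficient conditions for deformed Araki--Woods algebras appear in \cite{BM20,CL23}. In this article we decide irreducibility for every choice of $N_1$ and $N_2$.

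The answer depends on a single number for each inclusion. Given $N\leq M$ and a faithful normal state $\vphi$ on $M$, let $\Delta$ and $\Delta_N$ be the modular operators of $\vphi$ and $\vphi|_N$. The contraction $\Delta^{1/4}\Delta_N^{-1/4}\colon L^2(N)\to L^2(M)$ is familiar from the $L^2$-nuclearity condition of Buchholz, D'Antoni, and Longo \cite{BDL07}. We call the square of its Hilbert--Schmidt norm,
\[
d_\vphi(N):=\|\Delta^{1/4}\Delta_N^{-1/4}\|_2^2\in[1,\infty],
\]
the \emph{effective dimension} of $N$ in $(M,\vphi)$. Below, $M'$ is the commutant of $M$ on $L^2(M,\vphi)$. Recall that $N\leq M$ is \emph{quasi-split} if multiplication $N\odot M'\to B(L^2(M,\vphi))$ extends normally to $N\bar\otimes M'$ (see \cite{Fid97}).

\begin{thmalpha}[{Theorem~\ref{thm:main}}]\label{introthm:A}
Let $(M,\vphi):=(M_1,\vphi_1)*(M_2,\vphi_2)$, let $N:=N_1\vee N_2$ for arbitrary non-trivial subalgebras $N_i\leq M_i$, and let $z$ be the central support of the diffuse summand of $N$. The following are equivalent:
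\begin{enumerate}[label=(\roman*)]
\item $d_{\vphi_1}(N_1)^{-1}+d_{\vphi_2}(N_2)^{-1}<1$;
\item $(Nz)'\cap zMz=\C z$;
\item $(Nz)'\cap(zMz)^\omega=\C z$ for every free ultrafilter $\omega$ on $\N$;
\item $C^*(N,M')$ contains all compact operators on $zL^2(M,\vphi)$.
\end{enumerate}
If these conditions fail, then either $N\leq M$ is quasi-split and $(Nz)'\cap zMz$ is diffuse, or else $\C^2\cong N_i\leq M_i^{\vphi_i}$ for both $i=1,2$.
\end{thmalpha}

\noindent When there are state-preserving expectations, $d_{\vphi_i}(N_i)=\dim(N_i)$ and (i) becomes the dimension condition of \cite{GGKLN26}. In general the threshold is invisible to $N$. Example~\ref{ex:matrix} gives a one-parameter family of states on $M_3(\C)$ for which $N$ is always $L(\Z_3*\Z_3)$ with its trace, while the inclusion jumps from quasi-split to irreducible. Condition (iv) is a relative form of Connes' criterion for fullness \cite{Con76}. It passes to tensor products, and in the tracial case its proof upgrades weak spectral gap to spectral gap (see Remark~\ref{rem:gap}).

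The amalgamated free product decompositions of \cite{GGKLN26} require expectations, so we work instead with the joint action of $N$ and $M'$. Above the threshold, we construct an element of $C^*(N,M')$ that is triangular and has $1$ as a simple isolated eigenvalue. The shape of the eigenvector then forces it to generate all of $zL^2(M,\vphi)$. The construction was suggested by the representations attached to the functions $r^{|g|}$ on free groups (see \cite{Szw88}) and by the second moment threshold of Kesten and Stigum \cite{KS66}; a comparable transition for Gaussian actions appears in \cite{AIM21}. Strictly below the threshold, the quasi-split property is a Hilbert--Schmidt variant of the estimates in \cite{DLR01,LTU19}. At the threshold those estimates diverge. There we read the modular spectrum of a reduced word as a random walk and cut the word where the walk attains its minimum, as in the classical Wiener--Hopf factorization (see \cite[Chapter XII]{Fel71}).

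The method also applies to the centralizer $N^\vphi$ of $\vphi|_N$. Recall that the \emph{almost periodic part} of an algebra with a faithful normal state is the subalgebra generated by the eigenoperators of the modular group.

\begin{thmalpha}[{Theorem~\ref{thm:centralizer}}]\label{introthm:B}
With $M$ and $N$ as in Theorem~\ref{introthm:A}, suppose that the almost periodic part $A_i$ of $(N_i,\vphi_i|_{N_i})$ is non-trivial for $i=1,2$. Let $z$ be the central support of the diffuse summand of $N^\vphi$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $d_{\vphi_1}(A_1)^{-1}+d_{\vphi_2}(A_2)^{-1}<1$;
\item $(N^\vphi z)'\cap zMz=\C z$;
\item $(N^\vphi z)'\cap(zMz)^\omega=\C z$ for every free ultrafilter $\omega$ on $\N$;
\item $C^*(N^\vphi,M')$ contains all compact operators on $zL^2(M,\vphi)$.
\end{enumerate}
\end{thmalpha}

\noindent For $N_i=M_i$, the equivalence of (i) and (iii) is contained in \cite[Theorem B]{GGKLN26}.

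Finally, Theorem~\ref{introthm:A} extends to any number of free factors (see Theorem~\ref{thm:families}). It follows that a free product of at least two non-trivial Borchers triples has trivial double cone algebras (see Theorem~\ref{thm:Borchers}). This was proved in \cite{LTU19} for infinitely many identical triples and left open for finitely many. We also find the exact splitting distance for free products of conformal nets (see Example~\ref{ex:nets}).

\section{Preliminaries}

We write $N\leq M$ for a unital von Neumann subalgebra, and $M^\omega$ for the Ocneanu ultrapower. Inner products are linear in the first variable, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\bK$ denotes the compact operators. Given a faithful normal state $\vphi$ on $M$, we let $M$ act on $\cH:=L^2(M,\vphi)$ with cyclic vector $\Omega$, modular operator $\Delta$, and modular conjugation $J$. For $N\leq M$, the modular data $\Delta_N,J_N$ of $\vphi|_N$ act on $\cL:=\overline{N\Omega}$.

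For $a\in N$, both $\Delta^{1/2}a\Omega$ and $\Delta_N^{1/2}a\Omega$ have norm $\|a^*\Omega\|$. By the Heinz interpolation inequality, there is thus a contraction
\[
T\colon\cL\to\cH,\qquad T\Delta_N^{1/4}a\Omega=\Delta^{1/4}a\Omega\qquad a\in N,
\]
and by definition $d_\vphi(N)=\|T\|_2^2$. From $J\Delta^{1/4}a\Omega=\Delta^{1/4}a^*\Omega$ and its analogue for $N$ we get $TJ_N=JT$. Since $Jb^*\Omega=\Delta^{1/2}b\Omega$, we also have
\begin{equation}\label{eq:coefficient}
\ip{aJbJ\Omega}{\Omega}=\ip{a\Omega}{\Delta^{1/2}b\Omega}=\ip{T\Delta_N^{1/4}a\Omega}{\Delta^{1/4}b\Omega}\qquad a\in N,\ b\in M.
\end{equation}
Clearly $d_\vphi(N)\leq\dim(N)$. As $T$ fixes $\Omega$ and is injective on $\Delta_N^{1/4}N\Omega$, we have $d_\vphi(N)>1$ whenever $N\neq\C$. If $N$ is the range of a $\vphi$-preserving conditional expectation, then $\Delta_N$ is the restriction of $\Delta$, so $T$ is isometric and $d_\vphi(N)=\dim(N)$.

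The next two lemmas are standard.

\begin{lem}\label{lem:compacts}
Let $Q\leq M$, and let $z\in Q$ be a non-zero central projection with $\bK(z\cH)\subset C^*(Q,M')$. Then $(Qz)'\cap(zMz)^\omega=\C z$ for every free ultrafilter $\omega$.
\end{lem}
\begin{proof}
Let $(x_n)_n$ represent an element $x$ of the relative commutant. Then $[x_n,y]\to0$ strongly along $\omega$ when $y=aJbJ$ with $a\in Q$ and $b\in M$. Since $(x_n)_n$ is bounded, the same holds for all $y\in C^*(Q,M')$. Taking $y$ to be the projection onto $\C z\Omega$ and evaluating at $z\Omega$ gives $\|(x_n-\vphi(x_n)\vphi(z)^{-1}z)\Omega\|\to0$ along $\omega$. Hence $x\in\C z$.
\end{proof}

\begin{lem}\label{lem:quasi-split}
Suppose that the functional $a\otimes b'\mapsto\ip{ab'\Omega}{\Omega}$ on $N\odot M'$ extends to a normal functional on $N\bar\otimes M'$. Then $N\leq M$ is quasi-split, and $(Nz)'\cap zMz$ is diffuse for every central projection $z\in N$ with $Nz$ diffuse.
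\end{lem}
\begin{proof}
The extension is positive by the Kaplansky density theorem. Its GNS representation is normal, and it extends the multiplication map because $\Omega$ is cyclic for $M'$. Thus $(N\vee M')z$ is isomorphic to a direct summand of $Nz\bar\otimes M'$ and has no type I factor summand. Neither does its commutant on $z\cH$, which is $(Nz)'\cap zMz$.
\end{proof}

From now until the end of Section~\ref{sec:centralizers}, $(M,\vphi)=(M_1,\vphi_1)*(M_2,\vphi_2)$ and $N=N_1\vee N_2$ for non-trivial $N_i\leq M_i$, and $z$ is the central support of the diffuse summand of $N$ unless stated otherwise. Since $(N,\vphi|_N)$ is the free product of the $(N_i,\vphi_i|_{N_i})$, the following applies.

\begin{thm}[{\cite[Theorem 1.1]{Dyk93}, \cite[Theorem 4.1]{Ued11a}}]\label{thm:DU}
One has $z\neq0$ and $N(1-z)$ is finite dimensional. Moreover, $Nz$ is a factor if and only if $\dim(N_1)+\dim(N_2)\geq5$.
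\end{thm}

A \emph{word} will be a possibly empty alternating string $w=i_1\cdots i_n$ in the letters $1,2$, and $w^*$ denotes its reversal. A \emph{reduced product of type $w$} is a product $x_1\cdots x_n$ with $x_k\in M_{i_k}\cap\ker\vphi$. Let $\mr M_w$ be the span of these products, and define $\mr N_w$ in the same way; for the empty word both are $\C$. Put $\cH_w:=\overline{\mr M_w\Omega}$ and $\cL_w:=\overline{\mr N_w\Omega}$, so that
\[
\cH=\bigoplus_w\cH_w,\qquad \cH_w=\cH_{i_1}\otimes\cdots\otimes\cH_{i_n},\qquad \cH_i=L^2(M_i,\vphi_i)\ominus\C\Omega .
\]
On $\cH_w$, the operator $\Delta$ is the tensor product of the modular operators of the $\vphi_{i_k}$, and $\mr M_w\Omega$ is a core for $\Delta^{1/2}$. The conjugation $J$ acts on each tensor factor and reverses their order (see \cite[Section 2.3]{LTU19}). The same statements hold for $N$. Therefore $T$ is the direct sum of the maps
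\begin{equation}\label{eq:Tw}
T_w=T_{i_1}\otimes\cdots\otimes T_{i_n}\colon\cL_w\to\cH_w.
\end{equation}
We set
\[
\delta_i:=\|T_i\|_2^2=d_{\vphi_i}(N_i)-1\in(0,\infty].
\]
Condition (i) of Theorem~\ref{introthm:A} then reads $\delta_1\delta_2>1$. It implies $\dim(\mr N_{12})\geq2$, that is, $\dim(N_1)+\dim(N_2)\geq5$.

The last two lemmas of this section will be used at the critical value.

\begin{lem}\label{lem:cut}
Let $u,v$ be words such that $uv$ is alternating, let $\xi'\in\cH_u$ and $\xi\in\cH_{v^*}$, and let $x$ be a reduced product of type $w$. Then $\ip{x\xi}{\xi'}=0$ unless $w=uv$. If $w=uv$ and $x=x'x''$ is the corresponding factorization, then $\ip{x\xi}{\xi'}=\ip{x'\Omega}{\xi'}\ip{x''\xi}{\Omega}$.
\end{lem}
\begin{proof}
We may assume that $v$ is non-empty and that $\xi$ is an elementary tensor. Apply the factors of $x$ to $\xi$ one at a time and expand. Each step adds, alters, or deletes a leftmost tensor factor, and an addition or alteration can only be followed by additions. So every term in which $\xi$ is not deleted entirely still ends in the first letter of $v$, and such a term is orthogonal to $\cH_u$. The remaining term occurs only when $w=u'v$ for some $u'$, and it equals $\ip{x''\xi}{\Omega}x'\Omega\in\cH_{u'}$.
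\end{proof}

\begin{lem}\label{lem:walk}
Let $\mu_1,\mu_2$ be symmetric probability measures on $\R$, not both concentrated at $0$. Let $S_n=X_1+\cdots+X_n$, where the $X_k$ are independent and their laws alternate between $\mu_1$ and $\mu_2$. Then
\[
\sum_{n\geq0}\bE\left[e^{-S_n/2};\ S_0,\dots,S_n\geq0\right]<\infty.
\]
\end{lem}
\begin{proof}
Let $f(x):=3-e^{-x/2}$ for $x\geq0$ and $f(x):=0$ for $x<0$, and let $g(h):=\min\{\cosh(h/2)-1,\frac12\}$. For $x\geq0$ and $h\in\R$,
\[
f(x)-\tfrac12\big(f(x+h)+f(x-h)\big)\geq e^{-x/2}g(h).
\]
Indeed, the left side equals $e^{-x/2}(\cosh(h/2)-1)$ if $|h|\leq x$, and it is at least $2-\frac32$ otherwise. Let $G_n$ be the $n$th term of the series and put $F_n:=\bE[f(S_n);\ S_0,\dots,S_n\geq0]$. By symmetry and independence, $F_n-F_{n+1}\geq\bE[g(X_{n+1})]G_n$, so $\sum_n\bE[g(X_{n+1})]G_n\leq F_0=2$. This suffices when neither law is concentrated at $0$. If one of them is, then $G_n=G_{n+1}$ whenever $X_{n+1}$ has that law, and the conclusion follows again.
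\end{proof}

\section{Free product subalgebras without expectation}

We first treat the case $\delta_1\delta_2>1$. For $m\geq1$, let
\[
\cS_m:=\operatorname{span}\{aJbJ\colon a\in\mr N_{(12)^m},\ b\in\mr M_{(12)^m}\}.
\]
Then $\cS_m\cS_n\subset\cS_{m+n}$, and $\cS:=\sum_{m\geq1}\cS_m$ is the algebra generated by $\cS_1$. Decompose $\cH$ into subspaces $\cE_j$, indexed by $j\in\Z\cup\{\pm\infty\}$, as follows. For finite $j\geq0$, put $\cE_j:=\cH_{(12)^j}$ and $\cE_{-j}:=\cH_{(21)^j}$. Let $\cE_\infty$ (resp.\ $\cE_{-\infty}$) be the sum of the $\cH_w$ over words that begin and end with $1$ (resp.\ $2$). We write $\pi_j(Y)$ for the compression of an operator $Y$ to $\cE_j$. In particular, $\pi_0(Y)=\ip{Y\Omega}{\Omega}$.

\begin{lem}\label{lem:triangular}
The algebra $\cS$ leaves invariant $\cE_\infty$ and each $\cE_\infty\oplus\cE_j$, $j\in\Z$. Hence every $\pi_j$, including $\pi_{\pm\infty}$, is multiplicative on $\cS$. If $Y=\sum_ka_kJb_kJ$ with $a_k\in\mr N_{(12)^m}$ and $b_k\in\mr M_{(12)^m}$, then
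\begin{equation}\label{eq:four}
\|\pi_j(Y)\|\leq\max_{s,t\in\{0,1/2\}}\Big\|\sum_k\Delta_N^sa_k\Omega\otimes\overline{\Delta^tb_k\Omega}\Big\|_{\cL\otimes\overline{\cH}}\qquad m\leq|j|\leq\infty.
\end{equation}
\end{lem}
\begin{proof}
Let $a,b\in\mr M_i$ and $\kappa\in\cH_i$, and let $\xi$ be a tensor that begins and ends with the letter other than $i$. Modulo tensors that begin and end with $i$, we have
\begin{align*}
aJbJ\xi&\equiv0,& aJbJ(\xi\otimes\kappa)&\equiv\ip{\kappa}{\Delta^{1/2}b\Omega}\,a\Omega\otimes\xi,\\
aJbJ\Omega&\equiv\ip{aJbJ\Omega}{\Omega}\Omega,& aJbJ(\kappa\otimes\xi)&\equiv\ip{\kappa}{a^*\Omega}\,\xi\otimes Jb\Omega.
\end{align*}
Using this with $i=2$ and then with $i=1$ proves the invariance. It also shows, for $a,b\in\mr M_{12}$, finite $j\geq1$, and $\kappa_1,\dots,\kappa_j\in\cH_{12}$, that
\begin{equation}\label{eq:shift}
\pi_j(aJbJ)(\kappa_1\otimes\cdots\otimes\kappa_j)=\ip{\kappa_j}{\Delta^{1/2}b\Omega}\,a\Omega\otimes\kappa_1\otimes\cdots\otimes\kappa_{j-1}.
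\end{equation}
Since $J\cE_j=\cE_{-j}$ for finite $j$, we moreover have
\begin{equation}\label{eq:flip}
\pi_{-j}(aJbJ)=J\pi_j(bJaJ)J\qquad a,b\in M,\ j\in\Z.
\end{equation}

Let $m\leq j<\infty$. Iterating \eqref{eq:shift} shows that $\pi_j(Y)$ is, up to a permutation of tensor factors, an amplification of $\sum_k\ip{\,\cdot\,}{\Delta^{1/2}b_k\Omega}a_k\Omega$. The Hilbert--Schmidt norm of this operator is the term $(s,t)=(0,\frac12)$ in \eqref{eq:four}. By \eqref{eq:flip}, the term $(\frac12,0)$ likewise bounds $\|\pi_{-j}(Y)\|$, because the linear isometry $JJ_N$ sends $\Delta_N^{1/2}a_k\Omega$ to $\Delta^{1/2}a_k\Omega$. Finally,
\[
Y\xi=\sum_ka_k\Omega\otimes\xi\otimes Jb_k\Omega\quad(\xi\in\cE_\infty),\qquad Y^*\xi=\sum_ka_k^*\Omega\otimes\xi\otimes Jb_k^*\Omega\quad(\xi\in\cE_{-\infty}),
\]
so the terms $(0,0)$ and $(\frac12,\frac12)$ bound $\|\pi_\infty(Y)\|$ and $\|\pi_{-\infty}(Y)\|$, respectively.
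\end{proof}

To make $\pi_0(Y)$ larger than the right side of \eqref{eq:four}, we localize in the modular spectrum. For $R\geq0$, let $P_R$ and $P_R^N$ be the spectral projections of $\log\Delta$ and $\log\Delta_N$ for the interval $[-R,R]$.

\begin{lem}\label{lem:block}
If $\delta_1\delta_2>1$, then there are $m\geq1$ and $Y\in\cS_m$ with $\pi_0(Y)=1$ and $\sup_{m\leq|j|\leq\infty}\|\pi_j(Y)\|<1$.
\end{lem}
\begin{proof}
We claim that for some $m$ and $R$,
\begin{equation}\label{eq:window}
\|P_RT_{(12)^m}P_R^N\|_2>e^{R/2}.
\end{equation}
Since $\|T_{12}\|_2^2=\delta_1\delta_2>1$, there is $R_0$ such that $B:=P_{R_0}T_{12}P_{R_0}^N$ has $\|B\|_2>1$. If $\|B\|_2=\infty$, the claim holds with $m=1$. Otherwise, there is a compactly supported probability measure $\mu$ on $\R^2$ with
\begin{equation}\label{eq:mu}
\mu(E\times F)=\|B\|_2^{-2}\,\|1_F(\log\Delta)\,B\,1_E(\log\Delta_N)\|_2^2,
\end{equation}
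namely a joint spectral measure for left and right multiplication on the Hilbert--Schmidt class. The anti-unitaries $J_N\otimes J_N$ on $\cL_1\otimes\cL_2$ and $J\otimes J$ on $\cH_1\otimes\cH_2$ are intertwined by $B$, and they change the signs of $\log\Delta_N$ and $\log\Delta$. So $\mu$ is invariant under $x\mapsto-x$ and has mean zero. Fix $\eps>0$ with $e^{\eps/2}<\|B\|_2$. The operator $B^{\otimes m}$ is a compression of $T_{(12)^m}$ by projections that commute with the modular operators, and hence
\[
\|P_{\eps m}T_{(12)^m}P_{\eps m}^N\|_2^2\geq\|B\|_2^{2m}\,\mu^{*m}\big([-\eps m,\eps m]^2\big).
\]
The last factor tends to $1$ by the weak law of large numbers. This proves \eqref{eq:window} with $R=\eps m$ and $m$ large.

By \eqref{eq:window}, there are finitely many $f_k\in P_R^N\cL_{(12)^m}$ and $g_k\in P_R\cH_{(12)^m}$ with
\[
\Big\|\sum_kf_k\otimes\overline{g_k}\Big\|\leq1\qquad\text{and}\qquad\Big|\sum_k\ip{Tf_k}{g_k}\Big|>e^{R/2}.
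\]
Choose $a_k\in\mr N_{(12)^m}$ and $b_k\in\mr M_{(12)^m}$ so that $a_k\Omega$ and $b_k\Omega$ approximate $\Delta_N^{-1/4}f_k$ and $\Delta^{-1/4}g_k$ in the graph norms of $\Delta_N^{1/2}$ and $\Delta^{1/2}$. Put $Y:=\sum_ka_kJb_kJ$. As the approximation improves, $\pi_0(Y)$ tends to $\sum_k\ip{Tf_k}{g_k}$ by \eqref{eq:coefficient}, while the four norms in \eqref{eq:four} tend to
\[
\Big\|\sum_k\Delta_N^{s-1/4}f_k\otimes\overline{\Delta^{t-1/4}g_k}\Big\|\leq e^{R/2}.
\]
It remains to take a sufficiently good approximation and divide $Y$ by $\pi_0(Y)$.
\end{proof}

The finitely many compressions not controlled by Lemma~\ref{lem:block} can be removed algebraically.

\begin{lem}\label{lem:marker}
If $\delta_1\delta_2>1$, then there are $l\geq1$ and $X\in\cS_l$ with
\begin{equation}\label{eq:X}
\pi_0(X)=1\qquad\text{and}\qquad\sup_{1\leq|j|\leq\infty}\|\pi_j(X)\|<1.
\end{equation}
\end{lem}
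\begin{proof}
Take $m$ and $Y$ from Lemma~\ref{lem:block}, and choose linearly independent $a_0,a_1\in\mr N_{12}$. The form $(a,b)\mapsto\ip{a\Omega}{\Delta^{1/2}b\Omega}$ is an inner product on their span. Let $b_0,b_1$ be the dual basis, and put
\[
W:=(a_1Jb_1J)(a_0Jb_0J)^m.
\]
Then $\pi_0(W)=1$ by \eqref{eq:coefficient}. For $1\leq j\leq m$, formula \eqref{eq:shift} shows that the range of $\pi_j(a_0Jb_0J)^m$ lies in $\C(a_0\Omega)^{\otimes j}$ and that $\pi_j(a_1Jb_1J)$ annihilates this line. Thus $\pi_j(W)=0$. Exchanging the $a_k$ with the $b_k$ and using \eqref{eq:flip} gives $\pi_{-j}(W)=0$. So $X:=Y^nW$ satisfies \eqref{eq:X} for large $n$.
\end{proof}

We state the next result for a subalgebra $Q$ of $N$, so that it can be used for both Theorems~\ref{introthm:A} and~\ref{introthm:B}.

\begin{prop}\label{prop:above}
Let $Q\leq N$ be such that $z\in Q$ and $Qz$ is a factor. Suppose that:
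\begin{enumerate}[label=(\alph*)]
\item for some $l$, there is $X\in\cS_l\cap C^*(Q,M')$ satisfying \eqref{eq:X};
\item for some $m\geq1$, there are $c_1,\dots,c_r\in Q\cap\mr N_{(12)^m}$ such that the $c_k\Omega$ are orthonormal and $\sum_k\|c_k^*\Omega\|^2>1$.
\end{enumerate}
Then $\bK(z\cH)\subset C^*(Q,M')$.
\end{prop}
\begin{proof}
Write $\cA:=C^*(Q,M')$. By Lemma~\ref{lem:triangular}, $X$ is upper triangular with respect to
\[
\cH=\cE_\infty\oplus\C\Omega\oplus\Big(\bigoplus_{j\in\Z\setminus\{0\}}\cE_j\Big)\oplus\cE_{-\infty}.
\]
Its second diagonal entry is $1$, and the other three have norm less than $1$. So the resolvent of $X$ exists and is upper triangular in a punctured neighborhood of $1$. The Riesz idempotent $\Pi\in\cA$ at $1$ is therefore upper triangular with diagonal $(0,1,0,0)$, and the range of $\Pi=\Pi^3$ is the line $\C\Pi\Omega$. This line contains the $X$-fixed vector
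\[
\eta:=\Omega+\zeta,\qquad\text{where}\quad\zeta:=\sum_{n\geq0}X^n(X\Omega-\Omega)\in\cE_\infty.
\]
Hence $\Pi\Pi^*$ is a non-zero multiple of the projection onto $\C\eta$. Letting $p\in Q'\cap M$ be the projection onto $\overline{\cA\eta}$, we conclude that $\bK(p\cH)\subset\cA$. It remains to show that $p=z$. Put $q:=1-p$.

The vector $X\Omega-\Omega$ has components in only finitely many $\cH_w$, and $X$ maps each $\cH_w\subset\cE_\infty$ into a single $\cH_{w'}$. Thus $\zeta$ is an absolutely convergent sum of vectors, each lying in one $\cH_w\subset\cE_\infty$. We can therefore define a bounded operator $L$ on $\cH$ by setting, for $\xi\in\cH_w$,
\[
L\xi:=\begin{cases}-\zeta\otimes\xi&\text{if $w$ begins with $2$},\\ \xi&\text{otherwise}.\end{cases}
\]
If $w$ begins with $2$ and $\xi=Jb\Omega$ with $b\in\mr M_{w^*}$, then $\xi-L\xi=JbJ\eta\in p\cH$. Such vectors $\xi$ are dense in $\cH_w$, so $q=qL$.

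For $\mathbf k\in\{1,\dots,r\}^n$ put $c_{\mathbf k}:=c_{k_1}\cdots c_{k_n}$, and let $h_n:=\sum_{\mathbf k}c_{\mathbf k}c_{\mathbf k}^*\in Q$. For fixed $n$ the vectors $c_{\mathbf k}\Omega$ are orthonormal. The range of $L$ is the sum of the $\cH_w$ with $w$ not beginning with $2$, and there $c_{\mathbf k}\xi=c_{\mathbf k}\Omega\otimes\xi$. So the $c_{\mathbf k}$ restrict to isometries on this subspace, with mutually orthogonal ranges. Since $qc_{\mathbf k}=c_{\mathbf k}qL=qc_{\mathbf k}L$, it follows that
\begin{equation}\label{eq:bounded}
qh_n=\sum_{\mathbf k}qc_{\mathbf k}LL^*c_{\mathbf k}^*q\leq\|L\|^2\qquad n\geq1.
\end{equation}
On the other hand, $\vphi(h_n)=(\sum_k\|c_k^*\Omega\|^2)^n\to\infty$. Because $N(1-z)$ is finite dimensional, there is a constant $C$ with $\vphi(xx^*)\leq C\vphi(x^*x)$ for $x\in N(1-z)$, and $1-z$ has rank $\dim N(1-z)$ on $\cL$. Hence
\[
\vphi(h_n(1-z))\leq C\sum_{\mathbf k}\|(1-z)c_{\mathbf k}\Omega\|^2\leq C\dim N(1-z),
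\]
and so $\|h_nz\|\to\infty$. If $qz$ were non-zero, the normal $*$-homomorphism $x\mapsto qx$ would be isometric on the factor $Qz$, contradicting \eqref{eq:bounded}. Thus $z\leq p$. As $z$ is non-zero and commutes with $\cA\supset\bK(p\cH)$, we get $z=p$.
\end{proof}

We now turn to the other side of the threshold.

\begin{prop}\label{prop:below}
Suppose that $\delta_1\delta_2\leq1$. Then either $\C^2\cong N_i\leq M_i^{\vphi_i}$ for both $i=1,2$, or the functional $a\otimes b'\mapsto\ip{ab'\Omega}{\Omega}$ extends normally to $N\bar\otimes M'$.
\end{prop}
\begin{proof}
Identify $M'$ with the conjugate algebra $\overline M$ through $JbJ\mapsto\overline b$, so that $N\bar\otimes M'$ acts on $\cL\otimes\overline\cH$. For $y=a\otimes\overline b$, write $\psi(y):=\ip{aJbJ\Omega}{\Omega}$ and $\widehat y:=a\Omega\otimes\overline{b\Omega}$. With $D:=\Delta_N\otimes\overline\Delta$ and $\cJ:=J_N\otimes\overline J$, we have $\widehat{y^*}=\cJ D^{1/2}\widehat y$. For a word $w=i_1\cdots i_n$, put
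\[
\cK_w:=\cL_w\otimes\overline{\cH_w}\cong\cK_{i_1}\otimes\cdots\otimes\cK_{i_n}.
\]
Both $\delta_i$ are finite, so there is $t_w=t_{i_1}\otimes\cdots\otimes t_{i_n}\in\cK_w$ with $\ip{f\otimes\overline g}{t_w}=\ip{T_wf}{g}$. The hypothesis gives $\|t_w\|^2\leq\max\{1,\delta_1,\delta_2\}$ for all $w$. By \eqref{eq:coefficient}, for $a\in\mr N_w$ and $b\in\mr M_{w'}$,
\begin{equation}\label{eq:psi}
\psi(y)=\begin{cases}\ip{D^{1/4}\widehat y}{t_w}&\text{if }w=w',\\0&\text{otherwise}.\end{cases}
\end{equation}
Let $\mu_i$ be the spectral distribution of $\log D$ in the unit vector $t_i/\|t_i\|$. The relation $TJ_N=JT$ says that $\cJ t_i=t_i$, so $\mu_i$ is symmetric.

Suppose first that $\mu_1$ and $\mu_2$ are both concentrated at $0$, so that $Dt_i=t_i$. For $a\in\mr N_i$ and $b\in\mr M_i$ we then have
\[
\ip{a\Omega}{\Delta^{1/2}b\Omega}=\ip{D^{1/4}\widehat y}{t_i}=\ip{D^{1/2}\widehat y}{t_i}=\ip{T\Delta_N^{1/2}a\Omega}{\Delta^{1/2}b\Omega},
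\]
whence $T\Delta_N^{1/2}a\Omega=a\Omega$. For self-adjoint $a$, the contraction $T$ thus preserves the norm of $\Delta_N^{1/2}a\Omega=J_Na\Omega$, and so $T^*T$ fixes this vector. These vectors span a dense subspace of $\cL_i$. Therefore $T_i$ is isometric and $\delta_i=\dim(N_i)-1$, which forces $N_1\cong N_2\cong\C^2$. Now $\Delta_N$ is trivial on $\cL_i$, so $\Delta^{1/4}a\Omega=Ta\Omega=a\Omega$ for $a\in N_i$. That is, $N_i\leq M_i^{\vphi_i}$.

Assume from now on that $\mu_1,\mu_2$ are not both concentrated at $0$. On $\cK_w$, let $s_k$ be the self-adjoint operator given by $\log D$ on the first $k$ tensor factors, with $s_0=0$. These operators commute strongly. In the vector state of $t_w/\|t_w\|$ they are distributed as a random walk $S_0,\dots,S_n$ with independent increments of laws $\mu_{i_1},\dots,\mu_{i_n}$. Define joint spectral projections on $\cK_w$ by
\[
E_w^-:=1\{s_n<s_k\text{ for all }k<n\},\qquad E_w^+:=1\{s_k\geq0\text{ for all }k\leq n\}.
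\]
Both equal $1$ when $w$ is empty. Partitioning according to the first index at which $s_0,\dots,s_n$ attains its minimum gives
\begin{equation}\label{eq:WH}
\sum_{w=uv}E_u^-\otimes E_v^+=1\qquad\text{on }\cK_w.
\end{equation}
Since $D\leq1$ on the range of $E_w^-$ and $D\geq1$ on the range of $E_w^+$, we may define
\[
\alpha_w:=D^{1/4}E_w^-t_w,\qquad\beta_w:=D^{-1/4}E_w^+t_w.
\]
Then $\|\beta_w\|^2=\|t_w\|^2\,\bE[e^{-S_n/2};\ S_0,\dots,S_n\geq0]$, so $\sum_w\|\beta_w\|^2<\infty$ by Lemma~\ref{lem:walk}. By symmetry of the increments, $(S_{n-k}-S_n)_k$ is distributed as the walk attached to $w^*$, and hence $\|\alpha_w\|\leq\|\beta_{w^*}\|$. Thus for $i=1,2$ the orthogonal sums
\[
\xi_i':=\sum_{u\text{ empty or ending with }i}\alpha_u,\qquad\xi_i:=\sum_{v\text{ empty or beginning with }3-i}\cJ\beta_v
\]
converge in $\cL\otimes\overline\cH$. We claim that
\begin{equation}\label{eq:normal}
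\psi(y)=\ip{y\xi_1}{\xi_1'}+\ip{y\xi_2}{\xi_2'}-\ip{y\widehat1}{\widehat1}\qquad y\in N\odot\overline M.
\end{equation}
The right side is normal, so this will finish the proof.

Both sides of \eqref{eq:normal} are separately $\sigma$-weakly continuous in $a$ and $b$, so it is enough to consider $y=a\otimes\overline b$ for reduced products $a,b$. Expand the first two terms on the right. Every pair $(u,v)$ with $uv$ alternating contributes $\ip{y\cJ\beta_v}{\alpha_u}$ exactly once, except that the pair of empty words occurs twice; the third term corrects for this. We have $\cJ\beta_v\in\cK_{v^*}$, so Lemma~\ref{lem:cut} applies in both tensor legs. It shows that the contribution of $(u,v)$ vanishes unless $a$ and $b$ both have type $uv$. In that case, writing $y=y'y''$ accordingly, the contribution is
\[
\ip{\widehat{y'}}{\alpha_u}\ip{y''\cJ\beta_v}{\widehat1}=\ip{\widehat{y'}}{\alpha_u}\ip{D^{1/2}\widehat{y''}}{\beta_v}=\ip{D^{1/4}\widehat y}{(E_u^-\otimes E_v^+)t_{uv}}.
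\]
Now \eqref{eq:normal} follows from \eqref{eq:psi} and \eqref{eq:WH}.
\end{proof}

\begin{thm}[{Theorem~\ref{introthm:A}}]\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $d_{\vphi_1}(N_1)^{-1}+d_{\vphi_2}(N_2)^{-1}<1$;
\item $(Nz)'\cap zMz=\C z$;
\item $(Nz)'\cap(zMz)^\omega=\C z$ for every free ultrafilter $\omega$ on $\N$;
\item $\bK(z\cH)\subset C^*(N,M')$.
\end{enumerate}
If these conditions fail, then either $N\leq M$ is quasi-split and $(Nz)'\cap zMz$ is diffuse, or else $\C^2\cong N_i\leq M_i^{\vphi_i}$ for both $i=1,2$.
\end{thm}
\begin{proof}
Assume (i). We check the hypotheses of Proposition~\ref{prop:above} for $Q=N$. Theorem~\ref{thm:DU} shows that $Nz$ is a factor, and Lemma~\ref{lem:marker} gives (a). For (b), recall that $\Delta_N|_{\cL_{12}}$ is anti-unitarily equivalent to its inverse. If it is the identity, any two orthonormal elements of $\mr N_{12}$ will do. Otherwise it is not a contraction, and since $\mr N_{12}\Omega$ is a core for its square root, some $c\in\mr N_{12}$ satisfies $\|c^*\Omega\|>\|c\Omega\|=1$. This proves (iv).

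Lemma~\ref{lem:compacts} gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial. If (i) fails, Proposition~\ref{prop:below} and Lemma~\ref{lem:quasi-split} yield the stated alternative. In its first case $(Nz)'\cap zMz$ is non-zero and diffuse, and in its second case $Nz$ has non-trivial center by Theorem~\ref{thm:DU}. Either way, (ii) fails.
\end{proof}

\begin{ex}\label{ex:matrix}
For $0<t\leq\frac13$, let $h\in M_3(\C)$ be a circulant density matrix with eigenvalues $1-2t,t,t$. For both $i=1,2$, take $(M_i,\vphi_i)=(M_3(\C),\Tr(h\,\cdot\,))$ and let $N_i$ be the diagonal subalgebra. The matrices $h$ and $h^{1/2}$ have constant diagonals. So $N$ is the $\mathrm{II}_1$ factor $L(\Z_3*\Z_3)$ for every $t$, and
\[
d_{\vphi_i}(N_i)=\sum_{k=1}^3\frac{((h^{1/2})_{kk})^2}{h_{kk}}=\big(\sqrt{1-2t}+2\sqrt t\big)^2.
\]
This increases with $t$ and equals $2$ at $t=\frac1{18}$. Hence $N'\cap M^\omega=\C$ for $t>\frac1{18}$, whereas $N'\cap M$ is diffuse for $t\leq\frac1{18}$. In particular, expectations $M_i\to N_i$ that do not preserve the states are not enough for the conclusion of \cite[Theorem A]{GGKLN26}.\hfill$\blacksquare$
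\end{ex}

\begin{rem}\label{rem:gap}
If $\vphi$ is a trace and $\dim(N_1)+\dim(N_2)\geq5$, then there are a finite set $F\subset N$ and $C>0$ such that
\[
\big\|\big(x-\vphi(x)\vphi(z)^{-1}z\big)\Omega\big\|\leq C\sum_{a\in F}\|[x,a]\Omega\|\qquad x\in zMz,
\]
with no restriction on $\|x\|$. Indeed, $T$ is now the inclusion of $\cL$ in $\cH$, so in Lemma~\ref{lem:block} we can take $g_k\in\cL$ and $b_k\in N$. Then $X$ lies in $\mathcal B:=C^*(N,JNJ)$, and the vector $\eta$ of Proposition~\ref{prop:above} lies in $z\cL$. As $Nz$ is a factor, $\mathcal B$ acts irreducibly on $z\cL$, so it contains the projection $e$ of $\cH$ onto $\C z\Omega$. If the inequality failed for all $F$ and $C$, there would be an asymptotically $N$-central net of unit vectors in $z\cH\ominus\C z\Omega$. A limit $\rho$ of the associated states on $\mathcal B$ has $\rho(e)=0$ and $\rho(z)=1$, is tracial on $N$, and satisfies $\rho(aJbJ)=\rho(ab^*)$ for $a,b\in N$. By uniqueness of the trace on $Nz$, it is the vector state of $z\Omega/\|z\Omega\|$. This contradicts $\rho(e)=0$.\hfill$\blacksquare$
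\end{rem}

\section{Centralizers of restricted free product states}\label{sec:centralizers}

In this section, eigenoperators are taken with respect to the modular group of $\vphi|_N$, whose fixed point algebra is $N^\vphi$. Note that $N^\vphi$ need not be contained in $M^\vphi$. Let $A_i$ be the almost periodic part of $(N_i,\vphi_i|_{N_i})$, assume that $A_1,A_2\neq\C$, and put $A:=A_1\vee A_2$. We will use three known facts. First, $A$ is the almost periodic part of $(N,\vphi|_N)$, so that $A^\vphi=N^\vphi$ (see \cite[Proposition 3.2]{GGKLN26}). Second, the diffuse summands of $A$ and $A^\vphi$ have the same central support $z$ (see \cite[Remark 1.1]{GGKLN26}). Third, $A^\vphi z$ is a factor when $\dim(A_1)+\dim(A_2)\geq5$ (see \cite[Theorem 2.1]{Ued11b}).

\begin{thm}[{Theorem~\ref{introthm:B}}]\label{thm:centralizer}
Let $z$ be the central support of the diffuse summand of $N^\vphi$. The following are equivalent:
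\begin{enumerate}[label=(\roman*)]
\item $d_{\vphi_1}(A_1)^{-1}+d_{\vphi_2}(A_2)^{-1}<1$;
\item $(N^\vphi z)'\cap zMz=\C z$;
\item $(N^\vphi z)'\cap(zMz)^\omega=\C z$ for every free ultrafilter $\omega$ on $\N$;
\item $\bK(z\cH)\subset C^*(N^\vphi,M')$.
\end{enumerate}
\end{thm}
\begin{proof}
By the first two facts above, we may assume that $N_i=A_i$. As before, (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Since $N^\vphi\leq N$, Theorem~\ref{thm:main} gives (ii)$\Rightarrow$(i). Now assume (i) and put $Q:=N^\vphi$. The third fact shows that $Qz$ is a factor, so it suffices to verify (a) and (b) in Proposition~\ref{prop:above}. By almost periodicity, the reduced products of eigenoperators of type $w$ span a dense subspace of $\cL_w$. Consequently $(Q\cap\mr N_w)\Omega$ is dense in $P_0^N\cL_w$.

We first arrange that the operator $Y$ of Lemma~\ref{lem:block} lies in $C^*(Q,M')$. Choose a projection $F$ on $\cL_{12}$ of finite rank $r$ that commutes with $\Delta_N$ and $J_N\otimes J_N$, and a number $R_0$, so that $B:=P_{R_0}T_{12}F$ has $\|B\|_2>1$. Define $\mu$ by \eqref{eq:mu} and fix $\eps>0$ with $e^{\eps/2}<\|B\|_2$. Again $\mu$ is compactly supported and invariant under $x\mapsto-x$. The first marginal of $\mu^{*n}$ is supported on at most $(n+1)^r$ points. By the weak law of large numbers, for each large $n$ there is thus $s\in\R$ with
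\[
\mu^{*n}\big(\{s\}\times[-\eps n,\eps n]\big)\geq\tfrac12(n+1)^{-r}.
\]
The same bound holds for $-s$. So $\mu^{*2n}(\{0\}\times[-2\eps n,2\eps n])\geq\frac14(n+1)^{-2r}$, and for large $n$,
\[
\|P_{2\eps n}T_{(12)^{2n}}P_0^N\|_2\geq\tfrac12(n+1)^{-r}\|B\|_2^{2n}>e^{\eps n}.
\]
This is \eqref{eq:window} with $m=2n$ and $R=2\eps n$, but with $P_0^N$ in place of $P_R^N$. In the rest of the proof of Lemma~\ref{lem:block} we can therefore take $f_k\in P_0^N\cL$ and $a_k\in Q$.

For a non-zero reduced product $a=x_1\cdots x_n$ of eigenoperators, put $\widetilde a:=x_1^*\cdots x_n^*$. This is a non-zero reduced product of the same type with the reciprocal eigenvalue, so $a\widetilde a\in Q$. In the proof of Lemma~\ref{lem:marker}, take $a_0$ and $a_1$ to be reduced products of eigenoperators. Let $a:=a_1a_0^m$, and let $c$ be a scalar multiple of $\widetilde a$ with $\|\Delta^{1/4}c\Omega\|=1$. Then $W':=WcJcJ$ belongs to $C^*(Q,M')$, and it satisfies $\pi_0(W')=1$ and $\pi_j(W')=0$ for $1\leq|j|\leq m$. Hence (a) holds with $X=Y^kW'$ for large $k$.

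Finally, $a_0\widetilde a_0$ and $a_1\widetilde a_1$ are linearly independent elements of $Q\cap\mr N_{(12)^2}$. Since $\vphi$ is tracial on $Q$, an orthonormal basis of their span satisfies (b).
\end{proof}

\section{Free products of families and of local algebras}

We now pass to an arbitrary number of free factors, and then apply the result to the constructions of \cite{LTU19}.

\begin{thm}\label{thm:families}
Let $(M,\vphi)$ be the free product of a family $(M_i,\vphi_i)_{i\in I}$ with $|I|\geq2$, and let $N:=\bigvee_{i\in I}N_i$ for non-trivial $N_i\leq M_i$. Let $z$ be the central support of the diffuse summand of $N$. Then each of the conditions (ii), (iii), and (iv) of Theorem~\ref{thm:main} is equivalent to
\[
\sum_{i\in I}\Big(1-\frac1{d_{\vphi_i}(N_i)}\Big)>1.
\]
If this fails, then $N\leq M$ is quasi-split, unless $|I|=2$ and $\C^2\cong N_i\leq M_i^{\vphi_i}$ for both $i\in I$.
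\end{thm}
\begin{proof}
For non-empty $K\subset I$, let $d_K$ be the effective dimension of $\bigvee_{i\in K}N_i$ in $\bigvee_{i\in K}M_i$, and put $\gamma_K:=1-1/d_K\in(0,1]$. As in \eqref{eq:Tw}, $d_K$ is the sum of $\delta_{i_1}\cdots\delta_{i_n}$ over all strings in $K$ with distinct neighboring letters, where $\delta_i=d_{\vphi_i}(N_i)-1$. For $K=\{i,j\}$ this sum is $(1+\delta_i)(1+\delta_j)\sum_{n\geq0}(\delta_i\delta_j)^n$, which gives
\[
\gamma_K=\min\Big\{1,\sum_{k\in K}\gamma_{\{k\}}\Big\}.
\]
This formula extends to finite $K$ by associativity of free products, and then to all $K$ by monotone convergence. Fix $i\in I$ and apply Theorem~\ref{thm:main} to the free product of $M_i$ and $\bigvee_{k\neq i}M_k$. Condition (i) becomes $\gamma_{\{i\}}+\gamma_{I\setminus\{i\}}>1$, which is equivalent to the stated inequality because $\gamma_{\{i\}}>0$. The exceptional case requires $\bigvee_{k\neq i}N_k\cong\C^2$, and hence $|I|=2$.
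\end{proof}

If some $N_i$ is diffuse, then $N$ has no finite dimensional summand, and so $z=1$.

Following \cite[Section 2.1]{LTU19}, a \emph{Borchers triple} $(M,U,\Omega)$ in dimension $n\in\{1,2\}$ consists of a von Neumann algebra $M$ with a cyclic and separating unit vector $\Omega$, and a strongly continuous positive energy representation $U$ of $\R^n$ whose invariant vectors are $\C\Omega$. One requires $U(x)MU(x)^*\subset M$ for $x\in\mathcal W$, where $\mathcal W$ is the half-line $(0,\infty)$ or the wedge $\{x_1>|x_0|\}$. We call the triple non-trivial if $M\neq\C$. The relative commutants $(U(x)MU(x)^*)'\cap M$, $x\in\mathcal W$, and their translates are the interval or double cone algebras of the associated net. Borchers' theorem \cite{Bor92} states that
\begin{equation}\label{eq:Borchers}
\Delta^{it}U(y)\Delta^{-it}=U(\Lambda_ty)\qquad t\in\R,\ y\in\R^n,
\end{equation}
where $\Lambda_t$ is the dilation by $e^{-2\pi t}$ or the Lorentz boost of rapidity $-2\pi t$. In the free product of Borchers triples $(M_i,U_i,\Omega_i)$, the translate of $M=\bigvee_iM_i$ by $x\in\mathcal W$ is $\bigvee_iU_i(x)M_iU_i(x)^*$.

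\begin{thm}\label{thm:Borchers}
Let $(M,U,\Omega)$ be the free product of at least two non-trivial Borchers triples of the same dimension $n\in\{1,2\}$. Then
\[
(U(x)MU(x)^*)'\cap M^\omega=\C
\]
for all $x\in\mathcal W$ and every free ultrafilter $\omega$. In particular, all interval or double cone algebras are trivial.
\end{thm}
\begin{proof}
Let $(M_0,U_0,\Omega_0)$ be one of the triples and put $N_0:=U_0(x)M_0U_0(x)^*$. By Theorem~\ref{thm:families}, it suffices to show that $N_0$ is diffuse and has infinite effective dimension in $M_0$. We use the notation $\Delta$, $\Delta_{N_0}$, and $T$ for this inclusion.

If $\Delta\xi=\xi$, then $\|U_0(y)\xi-\xi\|=\|U_0(\Lambda_ty)\xi-\xi\|$ for all $t$ by \eqref{eq:Borchers}. The space $\R^n$ is spanned by vectors $y$ for which $\Lambda_ty\to0$ as $t\to\infty$ or as $t\to-\infty$, so $\xi\in\C\Omega_0$. Thus the vector state of $\Omega_0$ has trivial centralizer, and $N_0\cong M_0$ is a type III factor (see \cite[Lemma 1.2]{GGKLN26}).

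Next, $\Delta_{N_0}=U_0(x)\Delta U_0(x)^*$, so $\Delta^{it}\Delta_{N_0}^{-it}=U_0(\Lambda_tx-x)$ commutes with $U_0$. The function $\lambda\mapsto\Delta^\lambda\Delta_{N_0}^{-\lambda}$ is bounded and weakly continuous on the strip $0\leq\operatorname{Re}\lambda\leq\frac12$ and holomorphic in its interior (see \cite[Section 2]{BDL07}). Hence its value $T$ at $\frac14$ also commutes with $U_0$. The restriction of $T^*T$ to $\Omega_0^\perp$ is non-zero. If $T$ were compact, there would therefore be a non-zero finite dimensional $U_0$-invariant subspace of $\Omega_0^\perp$, and so an eigenvector $\xi$ of $U_0$ with non-trivial character. For $t\neq0$ the map $\Lambda_t$ fixes no non-trivial character, and \eqref{eq:Borchers} would give $\Delta^{it}\xi\perp\xi$. This contradicts strong continuity at $t=0$. So $T$ is not compact, and $\|T\|_2=\infty$.
\end{proof}

\begin{ex}\label{ex:nets}
Let $\cA$ be the free product of $n\geq2$ copies of a non-trivial local M\"obius covariant net $\cA_0$ with conformal Hamiltonian $L_0$, as in \cite[Section 4]{LTU19}. The local algebras of $\cA_0$ are of type III. Let $I\Subset\widetilde I$ be intervals at inner distance $\ell$ in the sense of \cite{BDL07}. By \cite[Proposition 3.1]{BDL07}, the operator $T$ for $\cA_0(I)\leq\cA_0(\widetilde I)$ equals $e^{-\ell L_0}$ up to unitaries, so the effective dimension is $\Tr(e^{-2\ell L_0})$. By Theorem~\ref{thm:families}, the inclusion $\cA(I)\leq\cA(\widetilde I)$ is quasi-split if
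\[
\Tr(e^{-2\ell L_0})\leq\frac n{n-1},
\]
and it is irreducible otherwise. For these factors quasi-split is the same as split (see \cite[Corollary 1]{DL83}). Under the trace class condition, it was shown in \cite[Section 4]{LTU19} that such inclusions split at large distance. The inequality above gives the exact distance, and at every smaller distance the relative commutant is trivial.\hfill$\blacksquare$
\end{ex}

\end{document}
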